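\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\U}{\mathbb U}
\numberwithin{equation}{section}

\begin{document}
\title{Heat trace on flat discs of fixed perimeter: the Osgood--Phillips--Sarnak inequality at every time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osgood, Phillips, and Sarnak proved that among flat discs of given perimeter the round disc has the largest determinant of the Dirichlet Laplacian. We show that their inequality is the time integral of an inequality valid at each time. If $Z(t)$ is the Dirichlet heat trace and $A$ is the area, then for every $t>0$ the round disc is the unique maximizer of $A/(4\pi t)-Z(t)$ among flat discs of given perimeter, in particular among plane domains bounded by a rectifiable Jordan curve. Consequently the round disc is extremal for the spectral zeta function on $(-1/2,0)\cup(0,1)$ and for the renormalized determinant with any mass. We also prove that $A/(4\pi t)-Z(t)$ does not decrease under convexification and is concave under Minkowski combinations of convex domains of equal perimeter.
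\end{abstract}

\section{Introduction}\label{Intro}

Two theorems of Osgood, Phillips, and Sarnak~\cite{OPS1} lie at the origin of the study of extremal determinants. The first says that on a closed surface the constant curvature metric maximizes $\det\Delta$ among conformal metrics of the same area. The second concerns flat surfaces with boundary of prescribed length. In the simply connected case it says that the round disc maximizes the determinant of the Dirichlet Laplacian.

Later work allowed corners and conical points. Aldana and Rowlett~\cite{AR} showed that the square has the largest determinant among rectangles of given area. Kalvin~\cite{Kalvin} found the absolute minimum of the determinant on isosceles triangle envelopes of unit area, and showed in~\cite{Kalvin2} that regular polygons are stationary points. These results rest on explicit formulas for the determinant, such as the Polyakov--Alvarez formula and its singular versions.

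Up to regularization, $-\log\det\Delta$ equals $\int_0^\infty Z(t)\,dt/t$, where $Z(t)$ is the heat trace. This is the total mass of Brownian loops, see~\cite{APPS}. One would like to know whether the most symmetric geometry is optimal only after integration in $t$, or at each $t$ separately. In the latter case it is optimal for a whole family of spectral invariants for which there is no anomaly formula. For the sphere this is Morpurgo's conjecture~\cite{Morpurgo}: the round metric should minimize $Z(t)$ at fixed area for every $t$.

In this paper we answer the question for flat discs. Let $\Omega$ be a flat disc, and let $D$ be the round disc of the same perimeter. We prove that
\begin{equation}\label{first}
Z_\Omega(t)-\frac{A(\Omega)}{4\pi t}\ \geq\ Z_D(t)-\frac{A(D)}{4\pi t}\qquad\text{for every } t>0,
\end{equation}
with equality only if $\Omega$ is round. Neither convexity nor smoothness is assumed. For smooth $\Omega$ the inequality~\eqref{first} becomes the bound $\int_{\partial\Omega}\kappa^2ds\geq\int_{\partial D}\kappa^2ds$ for the boundary curvature as $t\to0^+$, and the isoperimetric inequality as $t\to\infty$. Its integral against $dt/t$ is the theorem of Osgood, Phillips, and Sarnak for the disc. Our method uses flatness in an essential way, and it does not settle Morpurgo's conjecture.

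We compare $\Omega$ with $D$ one Brownian loop at a time, by estimating the measure of those positions in which a loop of given shape fits inside. Two classical tools are used. One is Hadwiger's containment argument~\cite{Hadwiger}, which underlies the integral geometric proof of Bonnesen's inequality, see~\cite{Santalo,Klain}. The other is the fact that an intersection of translates of a plane convex body is a Minkowski summand of that body~\cite[Section 3.2]{Schneider}. Applied to the convex hull of a loop, Hadwiger's bound is not sharp for $D$. The point is to apply it to a larger set, the intersection of all translates of $D$ that contain the loop. This is the spindle convex hull, see e.g.~\cite{FKV}. The enlargement costs nothing in $D$ and makes the bound exact there.

To our knowledge~\eqref{first} is new even for convex domains. Luttinger's inequality~\cite{Luttinger} goes in the opposite direction: it bounds $Z_\Omega(t)$ from above by the heat trace of the disc of the same area. For estimates of the remainder in the two-term expansion of $Z_\Omega(t)$ see e.g.~\cite{vdB,FL}. The closest results known to us are two special cases of the geometric inequality~\eqref{erosion} behind~\eqref{first}. When the loop is replaced by a circle, one gets the bound of Sz.-Nagy~\cite{Nagy} for inner parallel sets. When it is replaced by a pair of points, integration over the pair shows that the disc maximizes the fractional perimeter at fixed perimeter. That problem of Maz'ya was recently solved in the plane in~\cite{FI,LYYYZ} and in all dimensions in~\cite{Balls,FILYYYZ}.

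The plan is as follows. Section~\ref{StR} contains the definitions and the main results, Theorems~\ref{main} and~\ref{conc}. In Section~\ref{Key} we formulate Proposition~\ref{prop}, the geometric inequality on which both theorems depend, and in Section~\ref{ProofProp} we prove it. The theorems are deduced in Section~\ref{ProofMain}. Section~\ref{Other} treats equiangular polygons and other processes. Appendix~\ref{APX} justifies the Brownian loop bound for discs that overlap themselves.

\section{Statement of the problem and main results}\label{StR}

Let $\U=\{|z|<1\}$. Let $f$ be holomorphic in $\U$, and suppose that $f'$ has no zeros and belongs to the Hardy space $H^1$. We call $\Omega=(\U,|f'|^2|dz|^2)$ a \emph{flat disc} and regard the local isometry $f:\Omega\to\mathbb C$ as part of the data. The function $f$ is bounded. The area and the perimeter are
$$
A(\Omega)=\iint_{\U}|f'|^2\,dx\,dy,\qquad L(\Omega)=\int_0^{2\pi}|f'(e^{i\theta})|\,d\theta .
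$$
Carleman's inequality states that $4\pi A(\Omega)\leq L(\Omega)^2$, with equality only if $\Omega$ is isometric to a round disc, see e.g.~\cite{Vukotic}. Every plane domain bounded by a rectifiable Jordan curve is a flat disc, with $f$ a Riemann map. In general $f$ need not be injective. We call $\Omega$ \emph{smooth} if $f'$ extends smoothly and without zeros to $|z|\leq1$.

Let $0<\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of the Dirichlet Laplacian $\Delta_\Omega$. The heat trace and its \emph{deficit} are
$$
Z_\Omega(t)=\sum_{j\geq1}e^{-t\lambda_j},\qquad \delta_\Omega(t)=\frac{A(\Omega)}{4\pi t}-Z_\Omega(t).
$$
For smooth $\Omega$ and $\mu\geq0$ the function $\zeta_\Omega(s;\mu)=\sum(\lambda_j+\mu)^{-s}$ continues meromorphically in $s$, and $\log\det(\Delta_\Omega+\mu)=-\partial_s\zeta_\Omega(0;\mu)$. We write $\zeta_\Omega(s)=\zeta_\Omega(s;0)$. Subtracting the contribution of the free plane, we get the renormalized logarithm of the determinant
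$$
F_\Omega(\mu)=\log\det(\Delta_\Omega+\mu)-\frac{A(\Omega)}{4\pi}\,\mu(1-\log\mu),\qquad F_\Omega(0)=\log\det\Delta_\Omega .
$$

\begin{theorem}[Flat discs of fixed perimeter]\label{main}
Let $\Omega$ be a flat disc of perimeter $2\pi R$, and let $D$ be the round disc of radius $R$.
\begin{enumerate}
\item For every $t>0$
\begin{equation}\label{mainineq}
\delta_D(t)-\delta_\Omega(t)\geq\frac{A(D)-A(\Omega)}{4\pi t}\,e^{-4R^2/t}\geq0 .
\end{equation}
If $\delta_\Omega(t)=\delta_D(t)$ for one value of $t$, then $\Omega$ is isometric to $D$.

\item If $\Omega$ is smooth and not round, then
$$
\zeta_\Omega(s)>\zeta_D(s)\ \text{ for } 0<s<1,\qquad
\zeta_\Omega(s)<\zeta_D(s)\ \text{ for } -1/2<s<0 .
$$

\item If $\Omega$ is smooth and not round, then $F_D(\mu)-F_\Omega(\mu)$ is positive for $\mu\geq0$ and completely monotone for $\mu>0$. Moreover,
\begin{equation}\label{OPS}
\log\det\Delta_D-\log\det\Delta_\Omega\geq\frac1{16}\left(1-\frac{4\pi A(\Omega)}{L(\Omega)^2}\right).
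\end{equation}
\end{enumerate}
\end{theorem}

The round disc is extremal because the deficit has a concavity property. To state it, define the \emph{length measure} $S_\Omega$ on the unit circle as the image of boundary arc length under the outer unit normal. Thus
\begin{equation}\label{S}
\int h\,dS_\Omega=\int_0^{2\pi}h\bigl(e^{i\theta}f'(e^{i\theta})\bigr)\,d\theta
\end{equation}
for every continuous function $h$ on $\mathbb C$ that is positively homogeneous of degree one. The measure $S_\Omega$ has mass $L(\Omega)$ and barycenter zero. It is not supported on a line, since the nonconstant $H^1$ function $zf'(z)$ cannot have its boundary values in a line.

A \emph{convex body} is a compact convex subset of the plane with nonempty interior. We identify it with the flat disc given by its interior. By Minkowski's theorem there is a convex body $\widehat\Omega$, unique up to translation, with $S_{\widehat\Omega}=S_\Omega$. It is called the \emph{convexification} of $\Omega$. For a polygon it is obtained by reordering the oriented sides according to their directions.

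\begin{theorem}[Concavity of the deficit]\label{conc}
Let $\Omega_1,\dots,\Omega_n$ be flat discs of equal perimeter, and let $c_j\geq0$, $\sum c_j=1$. Let $C=\sum c_j\widehat\Omega_j$ be the convex body with length measure $\sum c_jS_{\Omega_j}$, and let $w$ be its minimal width. Then for every $t>0$
$$
\delta_C(t)-\sum_jc_j\delta_{\Omega_j}(t)\geq\frac{A(C)-\sum_jc_jA(\Omega_j)}{4\pi t}\,e^{-w^2/t}\geq0 .
$$
In particular $\delta_\Omega(t)\leq\delta_{\widehat\Omega}(t)$, and $C\mapsto\delta_C(t)$ is concave under Minkowski combinations of convex bodies of given perimeter.
\end{theorem}

\section{Area lost by erosion}\label{Key}

For a nonempty compact convex set $Q$ we denote by $|Q|$ its area, by $h_Q$ its support function, and by $L(Q)$ its perimeter (twice the length if $Q$ is a segment). We use the following standard facts about such sets in the plane~\cite{Schneider}.
\begin{itemize}
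\item The map $Q\mapsto S_Q$ is Minkowski linear. It is a bijection from translation classes onto the finite nonnegative measures with barycenter zero.
\item The mixed area $V(C,Q)=\frac12\int h_Q\,dS_C$ is symmetric and Minkowski bilinear, and $V(Q,Q)=|Q|$.
\item The perimeter is monotone under inclusion.
\end{itemize}
For a flat disc we put
$$
\langle\Omega,Q\rangle=\int h_Q\,dS_\Omega=2V(\widehat\Omega,Q).
$$

A \emph{lift} of $Q$ is a continuous map $\sigma:Q\to\Omega$ with $f\circ\sigma=\mathrm{id}$. It is determined by its value at one point. It extends to a neighbourhood of $Q$, because a local homeomorphism that is injective on a compact set is injective near that set. Define
$$
m_\Omega(Q)=\int_{\mathbb C}\#\{\text{lifts of }Q+x\}\,dx ,
$$
where $dx$ is now the area element of the plane. Equivalently, for any fixed $q\in Q$, the number $m_\Omega(Q)$ is the area of the open set of those $z\in\Omega$ for which $Q-q+f(z)$ has a lift passing through $z$. Hence $0\leq m_\Omega(Q)\leq A(\Omega)$, the function $m_\Omega$ is lower semicontinuous, and
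\begin{equation}\label{mono}
m_\Omega(K)\geq m_\Omega(Q)\quad\text{if } K\subset Q .
\end{equation}
For a plane domain, $m_\Omega(Q)$ is the area of $\{x:Q+x\subset\Omega\}$. For a convex body $C$ this set is the interior of the compact convex set $C\ominus Q=\{x:Q+x\subset C\}$, so $m_C(Q)=|C\ominus Q|$. The area lost by erosion is
$$
d_\Omega(Q)=A(\Omega)-m_\Omega(Q).
$$

The next proposition says that, at fixed perimeter, $d_\Omega(K)$ is bounded above by an affine function of $S_\Omega$ that is exact at a prescribed convex body.

\begin{proposition}[Supporting functional]\label{prop}
Let $C$ be a convex body and $K$ a nonempty compact convex set. There is a compact convex set $Q$, depending only on $C$ and $K$, such that
\begin{equation}\label{support}
d_\Omega(K)\leq d_C(K)+\int h_Q\,d(S_\Omega-S_C)
\end{equation}
for every flat disc $\Omega$ with $L(\Omega)=L(C)$.
\end{proposition}

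\section{Proof of Proposition~\ref{prop}}\label{ProofProp}

The proof is preceded by three lemmas. The first is a translative form of Hadwiger's containment inequality, valid also when $f$ is not injective. Let $n_\Omega(Q)$ be the area of the compact convex (possibly empty) set $\{x:f(\U)\subset Q+x\}$.

\begin{lemma}\label{L1}
For every flat disc $\Omega$ and every nonempty compact convex set $Q$
\begin{equation}\label{Had}
m_\Omega(Q)+n_\Omega(Q)\geq A(\Omega)-\langle\Omega,Q\rangle+|Q| .
\end{equation}
\end{lemma}

\begin{proof}
If convex polygons $Q_k$ decrease to $Q$, then $m_\Omega(Q_k)\leq m_\Omega(Q)$, $n_\Omega(Q_k)\to n_\Omega(Q)$, and the right hand sides of~\eqref{Had} converge. So we may assume that $Q$ is a polygon.

Let $P\subset\U$ be a closed Jordan domain bounded by finitely many geodesic segments. Triangulate $P$ so that $f$ maps each triangle isometrically onto a Euclidean triangle. Summing over all closed simplices $\tau$ (triangles, edges and vertices), we have
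\begin{equation}\label{ind}
\mathbf 1_P-\mathbf 1_{\partial P}=\sum_\tau(-1)^{\dim\tau}\mathbf 1_\tau .
\end{equation}
Indeed, at a vertex of $k$ triangles the sum is $k-k+1$ in the interior and $k-(k+1)+1$ on the boundary. On an open edge it is $2-1$ or $1-1$ respectively.

Consider the compact polyhedron $X_x=P\cap f^{-1}(Q+x)$. Multiply~\eqref{ind} by $\mathbf 1_{X_x}$ and use the additivity of the Euler characteristic $\chi$. Since each $\tau\cap X_x$ is convex or empty,
\begin{equation}\label{euler}
\chi(X_x)-\chi(X_x\cap\partial P)=\sum_\tau(-1)^{\dim\tau}\,\mathbf 1_{f(\tau)+(-Q)}(x).
\end{equation}

We first integrate the right hand side in $x$. We have
$$
|f(\tau)+(-Q)|=|f(\tau)|+\int h_Q(-\nu)\,dS_{f(\tau)}(\nu)+|Q| .
$$
In the alternating sum the first terms give $A(P)$, and the last ones give $\chi(P)|Q|=|Q|$. In the middle terms, an edge of length $\ell$ with normals $\pm\nu$ contributes $-\ell h_Q(\nu)-\ell h_Q(-\nu)$. For an interior edge this is cancelled by the two adjacent triangles. For a boundary edge with outer normal $\nu$, the adjacent triangle cancels only $-\ell h_Q(-\nu)$. So the integral of~\eqref{euler} equals
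$$
A(P)-\int_{\partial P}h_Q(\nu)\,ds+|Q| .
$$

Next we bound the left hand side of~\eqref{euler}. If $\partial P\subset X_x$, then $f(P)\subset Q+x$ by the maximum principle and the convexity of $Q$. In this case $X_x=P$ and the left hand side equals $1$.

Otherwise $X_x\cap\partial P$ is a finite disjoint union of closed arcs and points. Each component $Y$ of $X_x$ is a connected polyhedron in a disc, so $\chi(Y)\leq1$. If $Y$ meets $\partial P$, then $\chi(Y)-\chi(Y\cap\partial P)\leq0$. If it does not, then $f:Y\to Q+x$ is a local homeomorphism of compact connected spaces, hence a covering. As $Q$ is simply connected, it is a homeomorphism, and its inverse is a lift. Thus in this case the left hand side of~\eqref{euler} is at most the number of lifts of $Q+x$. Altogether,
\begin{equation}\label{poly}
m_\Omega(Q)+\bigl|\{x:f(P)\subset Q+x\}\bigr|\geq A(P)-\int_{\partial P}h_Q(\nu)\,ds+|Q| .
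\end{equation}

Finally, fix $0<r'<r<1$. For large $k$ the geodesic polygon with vertices $re^{2\pi ij/k}$, $j=1,\dots,k$, is a Jordan curve, and the domain $P$ it bounds contains $\{|z|\leq r'\}$. As $k\to\infty$, the area $A(P)$ tends to the area of $\{|z|\leq r\}$ in $\Omega$, and the boundary integral in~\eqref{poly} tends to $\int_0^{2\pi}h_Q(re^{i\theta}f'(re^{i\theta}))\,d\theta$. Now let $r\to1$. Since $f'\in H^1$ and $h_Q$ is Lipschitz, the last integral tends to $\langle\Omega,Q\rangle$ by~\eqref{S}. Throughout, the second term of~\eqref{poly} is at most the area of the compact set $\{x:f(\{|z|\leq r'\})\subset Q+x\}$. This area decreases to $n_\Omega(Q)$ as $r'\to1$, and~\eqref{Had} follows.
\end{proof}

The second lemma removes the term $n_\Omega(Q)$. This is the only place where the perimeter constraint enters.

\begin{lemma}\label{L2}
Let $\Omega$ be a flat disc and $Q$ a nonempty compact convex set.
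\begin{enumerate}
\item If $L(Q)\leq L(\Omega)$, then $d_\Omega(Q)\leq\langle\Omega,Q\rangle-|Q|$.
\item If $L(Q)=L(\Omega)$, then $A(\Omega)\leq\langle\Omega,Q\rangle-|Q|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p_\Omega(s)=A(\Omega)-s\langle\Omega,Q\rangle+s^2|Q|$. By Lemma~\ref{L1},
\begin{equation}\label{p}
p_\Omega(s)\leq m_\Omega(sQ)+n_\Omega(sQ),\qquad s>0 .
\end{equation}

Suppose that $|Q|>0$, and let $s_\Omega>0$ be the least $s$ such that a translate of $sQ$ contains $f(\U)$. Then $n_\Omega(s_\Omega Q)=0$. Otherwise the convex set of admissible translations would have an interior point, a translate of $s_\Omega Q$ would contain an $\epsilon$-neighbourhood of $f(\U)$, and $s_\Omega$ would not be minimal. Also $m_\Omega(s_\Omega Q)=0$, since $f(\U)$ is open and no translate of $s_\Omega Q$ lies in the interior of another. Therefore
\begin{equation}\label{Bon}
p_\Omega(s_\Omega)\leq0 .
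\end{equation}
For the particular choice $Q=\widehat\Omega$, this gives the classical inequality
$$
A(\Omega)\leq(2s_\Omega-s_\Omega^2)|\widehat\Omega|\leq|\widehat\Omega| .
$$
As $S_\Omega=S_{\widehat\Omega}$, it follows that $p_\Omega\leq p_{\widehat\Omega}$ for every $Q$.

1. We must show that $p_\Omega(1)\leq m_\Omega(Q)$. If $n_\Omega(Q)=0$, this is~\eqref{p}. If $n_\Omega(Q)>0$, then $|Q|>0$ and $s_\Omega\leq1$. On the other hand $s_{\widehat\Omega}L(Q)\geq L(\widehat\Omega)=L(\Omega)$, so $s_{\widehat\Omega}\geq1$. By~\eqref{Bon}, applied to $\Omega$ and to $\widehat\Omega$, the convex function $p_\Omega$ is nonpositive at $s_\Omega$ and at $s_{\widehat\Omega}$. Hence $p_\Omega(1)\leq0$.

2. The sets $Q$ and $\widehat\Omega$ have equal perimeters, so no translate of one contains an $\epsilon$-neighbourhood of the other. Thus $m_{\widehat\Omega}(Q)=n_{\widehat\Omega}(Q)=0$, and~\eqref{p} gives $p_\Omega(1)\leq p_{\widehat\Omega}(1)\leq0$.
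\end{proof}

The third lemma is known, see~\cite[Section 3.2]{Schneider}. We include a short proof.

\begin{lemma}\label{L3}
Let $C$ be a convex body and $K$ a nonempty compact convex set such that $M=C\ominus K$ is nonempty. Then $C=M+Q$ for a compact convex set $Q\supset K$.
\end{lemma}

\begin{proof}
Let first $C$ be a polygon with outer normals $\nu_i$. Then $M$ is the possibly degenerate polygon defined by the inequalities
$$
x\cdot\nu_i\leq h_C(\nu_i)-h_K(\nu_i).
$$
Let $I$ be a side of $M$ with outer normal $\nu$. (If $M$ is a segment, it is a side for each of its two normals.) Then $\nu=\nu_i$ for some $i$ such that the $i$-th inequality is an equality on $I$. Choose $k\in K$ with $k\cdot\nu=h_K(\nu)$. The segment $I+k$ lies in $C$ and on the line $x\cdot\nu=h_C(\nu)$, hence in the side of $C$ with normal $\nu$. This shows that $S_M\leq S_C$. The nonnegative measure $S_C-S_M$ has barycenter zero, so it is the length measure of some $Q$. After a translation of $Q$ we have $C=M+Q$, that is, $h_C-h_M$ is a support function.

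In general, let convex polygons $C_k$ decrease to $C$. Then $M_k=C_k\ominus K$ decrease to $M$. So $h_C-h_M$ is the pointwise limit of the support functions $h_{C_k}-h_{M_k}$, and is itself the support function of a compact convex set $Q$. Finally, $M+K\subset C$ gives $h_K\leq h_C-h_M=h_Q$, that is, $K\subset Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
It suffices to find $Q$ such that
\begin{equation}\label{two}
d_C(K)=\langle C,Q\rangle-|Q|,\qquad d_\Omega(K)\leq\langle\Omega,Q\rangle-|Q| .
\end{equation}

If no translate of $K$ lies in $C$, take $Q=C$. Then $d_C(K)=|C|=\langle C,C\rangle-|C|$. Since $d_\Omega(K)\leq A(\Omega)$, the inequality in~\eqref{two} follows from Lemma~\ref{L2}.2.

Otherwise take $M$ and $Q$ from Lemma~\ref{L3}. Since $C=M+Q$, bilinearity of the mixed area gives
$$
m_C(K)=|M|=|C|-2V(C,Q)+|Q| ,
$$
which is the equality in~\eqref{two}. Moreover $L(Q)=L(C)-L(M)\leq L(\Omega)$ and $K\subset Q$. By~\eqref{mono} and Lemma~\ref{L2}.1,
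$$
d_\Omega(K)\leq d_\Omega(Q)\leq\langle\Omega,Q\rangle-|Q| .
$$
This proves~\eqref{two} and the proposition.
\end{proof}

\section{Heat trace, zeta function and determinants}\label{ProofMain}

Let $\gamma:[0,t]\to\mathbb C$ be the Brownian bridge from $0$ to $0$ associated with the heat kernel $(4\pi t)^{-1}e^{-|x-y|^2/4t}$, and let $K_t$ be the convex hull of its range. By Lemma~\ref{loop} in Appendix~\ref{APX},
\begin{equation}\label{FK}
4\pi t\,\delta_\Omega(t)\leq\mathbb E\,d_\Omega(K_t),\qquad 4\pi t\,\delta_C(t)=\mathbb E\,d_C(K_t)
\end{equation}
for every flat disc $\Omega$ and every convex body $C$. By the reflection principle, the component of $\gamma$ in a given direction exceeds $w>0$ at some time with probability $e^{-w^2/t}$. Since $0\in K_t$, for a convex body $C$ of minimal width $w$ we get
\begin{equation}\label{tail}
\mathbb P(C\ominus K_t=\varnothing)\geq e^{-w^2/t}.
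\end{equation}

\begin{proof}[Proof of Theorem~\ref{conc}]
The body $C$ has the same perimeter as each $\Omega_j$. Apply~\eqref{support} to $\Omega_j$, multiply by $c_j$, and sum. The integrals cancel, so
$$
d_C(K)-\sum_jc_jd_{\Omega_j}(K)\geq0
$$
for every $K$. For a large disc $K$ this reads $A(C)-\sum c_jA(\Omega_j)\geq0$. Whenever $C\ominus K=\varnothing$ we have $d_C(K)=A(C)$, and then the left hand side is at least $A(C)-\sum c_jA(\Omega_j)$. It remains to put $K=K_t$, take expectations, and use~\eqref{FK} and~\eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
1. Let $\Omega^\alpha$ be the flat disc defined by $e^{i\alpha}f$. It has the same metric as $\Omega$, and its length measure is $S_\Omega$ rotated by $\alpha$. The average of these measures over $\alpha$ is rotation invariant and has mass $2\pi R$, so it equals $S_D$. Averaging~\eqref{support} with $C=D$, we obtain
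\begin{equation}\label{rot}
d_D(K)-\frac1{2\pi}\int_0^{2\pi}d_{\Omega^\alpha}(K)\,d\alpha\geq0
\end{equation}
for every $K$. If $D\ominus K=\varnothing$, the left hand side is at least $A(D)-A(\Omega)$. Put $K=K_t$ and take expectations. Since $\delta_{\Omega^\alpha}=\delta_\Omega$ and $D$ has width $2R$, the relations~\eqref{FK} and~\eqref{tail} give~\eqref{mainineq}. If $\delta_\Omega(t)=\delta_D(t)$, then $A(\Omega)=A(D)$, and $\Omega$ is round by the equality case of Carleman's inequality.

2. For a compact flat surface with smooth boundary, as $t\to0^+$,
\begin{equation}\label{exp}
Z(t)=\frac A{4\pi t}-\frac L{8\sqrt{\pi t}}+\frac\chi6+\frac{\sqrt t}{256\sqrt\pi}\int\kappa^2\,ds+O(t),
\end{equation}
see~\cite{BG}. Put $E=\delta_D-\delta_\Omega$ and $a=(A(D)-A(\Omega))/4\pi$, so that
$$
Z_\Omega(t)-Z_D(t)=E(t)-a/t .
$$
By the first assertion $E>0$. Moreover $E(t)=O(\sqrt t)$ as $t\to0^+$ by~\eqref{exp}, and $E(t)-a/t$ decays exponentially as $t\to\infty$. For $\Re s>1$, and by continuation for $\Re s>-1/2$,
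$$
\Gamma(s)\bigl(\zeta_\Omega(s)-\zeta_D(s)\bigr)=\int_0^1t^{s-1}E(t)\,dt-\frac a{s-1}+\int_1^\infty t^{s-1}\Bigl(E(t)-\frac at\Bigr)dt .
$$
For $\Re s<1$ the two terms with $a$ cancel, and hence
\begin{equation}\label{mellin}
\zeta_\Omega(s)-\zeta_D(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}E(t)\,dt,\qquad -1/2<\Re s<1 .
\end{equation}
For real $s\neq0$ the right hand side has the sign of $\Gamma(s)$. This is the second assertion.

3. For $\mu>0$ and $\Re s>-1/2$ we have in the same way
$$
\zeta_\Omega(s;\mu)-\zeta_D(s;\mu)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\mu t}E(t)\,dt-a\,\frac{\mu^{1-s}}{s-1}.
$$
The derivative of $-a\mu^{1-s}/(s-1)$ at $s=0$ is $a\mu(1-\log\mu)$. Differentiating this formula, and also~\eqref{mellin}, at $s=0$, we get
$$
F_D(\mu)-F_\Omega(\mu)=\int_0^\infty e^{-\mu t}E(t)\,\frac{dt}t,\qquad\mu\geq0 .
$$
This function is positive and completely monotone. By~\eqref{mainineq}, its value at $\mu=0$ is at least $a\int_0^\infty t^{-2}e^{-4R^2/t}\,dt=a/(4R^2)$, which is the right hand side of~\eqref{OPS}.
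\end{proof}

\section{Equiangular polygons and other processes}\label{Other}

\begin{remark}
\begin{enumerate}
\item Let $P$ be a convex $n$-gon with equal angles, and let $P_n$ be the regular $n$-gon with the same perimeter and the same side normals. The average of the rotations of $S_P$ by the angles $2\pi j/n$ is $S_{P_n}$. So Theorem~\ref{conc} gives
$$
\delta_P(t)\leq\delta_{P_n}(t)\quad\text{for every }t>0 .
$$
Unless $P$ is regular we have $A(P)<A(P_n)$, and the inequality is strict.

The difference $\delta_{P_n}-\delta_P$ is exponentially small as $t\to0^+$, because the perimeters and the angles agree~\cite{vdBS}. Hence~\eqref{mellin} applies to this pair and gives $\det\Delta_P\leq\det\Delta_{P_n}$. Dilation by $c$ adds $-2\zeta_{P_n}(0)\log c$ to $\log\det\Delta_{P_n}$, and $\zeta_{P_n}(0)>0$. So the regular polygon also maximizes the determinant among equiangular $n$-gons of fixed area. For $n=4$ this is the result of~\cite{AR} quoted in the Introduction.

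\item Let $\Omega$ be a plane domain bounded by a rectifiable Jordan curve, let $D$ be the disc of the same perimeter, and let $G$ be any nonempty compact set. A translate of $G$ lies in $\Omega$ if its convex hull does, and for $D$ the converse is also true. Therefore~\eqref{rot} implies
\begin{equation}\label{erosion}
A(\Omega)-\frac1{2\pi}\int_0^{2\pi}\bigl|\{x:x+e^{i\alpha}G\subset\Omega\}\bigr|\,d\alpha\leq A(D)-\bigl|\{x:x+G\subset D\}\bigr| .
\end{equation}
Take for $G$ the closure of the range, up to time $t$, of a rotation invariant L\'evy process started at $0$. With $\tau$ denoting the first exit time, we obtain
$$
\int_\Omega\mathbb P_x(\tau_\Omega\leq t)\,dx\leq\int_D\mathbb P_x(\tau_D\leq t)\,dx .
$$
Thus, at fixed perimeter, the disc has lost the most heat at every time, both for the Laplacian and for all fractional Laplacians.

\item Simple connectivity cannot be dropped from Theorem~\ref{main}. For a smooth plane domain with $k$ holes and total perimeter $2\pi R$, the expansion~\eqref{exp} gives $\delta_D(t)-\delta_\Omega(t)\to-k/6$ as $t\to0^+$. Equality of perimeters cannot be dropped from Theorem~\ref{conc}, since $4\pi t\,\delta_C(t)\to|C|$ as $t\to\infty$ and the area is strictly convex along dilations.
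\end{enumerate}
\end{remark}

\appendix

\section{Brownian loops on a flat disc}\label{APX}

For plane domains the following lemma is an immediate consequence of the path integral formula for the heat kernel used by Kac~\cite{Kac}.

\begin{lemma}\label{loop}
For every flat disc $\Omega$ and every $t>0$
$$
\mathbb E\,m_\Omega(K_t)\leq4\pi t\,Z_\Omega(t)\leq A(\Omega).
$$
The first inequality is an equality if $\Omega$ is a convex body.
\end{lemma}

\begin{proof}
Let $H_t(z,z')$ be the Dirichlet heat kernel of $\Omega$. It is continuous on $\Omega\times\Omega$. Since $f$ is a local isometry, the killed Brownian motion on $\Omega$ started at $z$ is the lift of plane Brownian motion started at $f(z)$, run for as long as the lift exists. Fix $z$ and condition on the endpoint of the plane motion. For almost every $z'$ we get
\begin{equation}\label{kernel}
H_t(z,z')=\frac{e^{-|f(z')-f(z)|^2/4t}}{4\pi t}\,\mathbb P(\mathcal E_{z,z'}),
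\end{equation}
where $\mathcal E_{z,z'}$ is the event that the path
$$
u\mapsto f(z)+\gamma(u)+\frac ut\bigl(f(z')-f(z)\bigr),\qquad 0\leq u\leq t,
$$
lifts to a path in $\Omega$ from $z$ to $z'$. In particular $H_t\leq(4\pi t)^{-1}$. As the area is finite, the heat semigroup is of trace class, and
$$
Z_\Omega(t)=\int_\Omega H_t(z,z)\,dA(z)\leq\frac{A(\Omega)}{4\pi t}.
$$

Suppose that $f(z)+K_t$ has a lift through $z$. This lift extends to a neighbourhood of $f(z)+K_t$, so $\mathcal E_{z,z'}$ occurs for all $z'$ close enough to $z$. Let $z'\to z$ along points where~\eqref{kernel} holds. Fatou's lemma gives
$$
4\pi t\,H_t(z,z)\geq\mathbb P\bigl(f(z)+K_t\text{ has a lift through }z\bigr).
$$
Integration in $z$ yields the first inequality.

For a plane domain one has the classical formula $4\pi t\,H_t(x,x)=\mathbb P(x+\gamma([0,t])\subset\Omega)$. If $\Omega$ is convex, the event on the right is $x+K_t\subset\Omega$, and equality follows.
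\end{proof}

\end{document}
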